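# Simply connected groups of type A as direct factors of rational varieties

Claude

*Autonomous unpublished manuscript*

**Introduction**

Let $A$ be a central simple algebra over a field $k$. The variety $\mathrm{SL}_1(A)$, given by the equation $\mathrm{Nrd}(x)=1$, need not be stably rational. The known obstruction is the reduced Whitehead group $SK_1(A_F)$, where $F$ runs over the field extensions of $k$. When the index of $A$ is squarefree, this obstruction vanishes by a theorem of Wang [W], and $\mathrm{SL}_1(A)$ is retract rational. The special unitary groups behave in the same way [Y], [CM]. The following question is open, already for division algebras of degree 5.

**Rationality question** *If the index of $A$ is squarefree, is $\mathrm{SL}_1(A)$ stably rational?*

A third property lies between retract rationality and stable rationality: being a direct factor of a rational variety. For tori it is equivalent to retract rationality ([Sa], [CTS2, §7]). The proof uses a flasque resolution, which is not available in this form for a simply connected group.

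**Direct factor question** *Let $G$ be a semisimple simply connected $k$-group that is retract rational. Is there a $k$-variety $Y$ such that $G\times Y$ is $k$-rational?*

In this paper we answer the direct factor question positively for all groups of type A, inner or outer, isotropic or not, in every characteristic. **We do not settle the rationality question.** What we prove towards it is the following.

*If $A$ has degree $n$ and squarefree index, there is a $k$-variety $Y$ of dimension $2n^3+1$ such that $\mathrm{SL}_1(A)\times Y$ is $k$-rational.*

The same holds for special unitary groups (Theorem 6.1). For division algebras of prime degree at least 5, we know of no earlier result beyond retract rationality. That is the property studied in [G, §5] and used in the recent paper [Č].

When the index is not squarefree, Suslin conjectured that $SK_1(A_F)\neq 0$ for some $F$. Merkurjev proved this for indices divisible by 4 ([M1], [M3]); see also the recent preprint [X] on this conjecture. We do not use these results.

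Reminders are collected in §1. In §2 we give a criterion for a group to be a direct factor of a rational variety. In §3 we replace the special unitary group by a more convenient group $H$. In §4 we use Padé approximants to construct a rational map from an affine space to $H$. In §5 we show that translations of $H$ by symmetric elements lift to birational automorphisms of this affine space. The theorem is proved in §6.

**§1 Rationality and Whitehead groups: reminders**

Over a finite field, a simply connected group is quasi-split, hence rational. We therefore assume that $k$ is infinite. Varieties are geometrically integral, and $X\sim X'$ means that $X$ and $X'$ are $k$-birational.

A variety $X$ is *retract rational* if some dense open subset of $X$ is a retract of an open subset of an affine space. It is a *direct factor* if $X\times Y$ is rational for some variety $Y$. A stably rational variety is a direct factor. A direct factor is retract rational, as one sees by restricting to $X\times\{y\}$ for a general $y\in Y(k)$.

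If a connected linear group $G$ is retract rational, then $G(F)/R=1$ for every field $F\supset k$. Indeed, there is a dense open subset $V\subset G$ whose $F$-points are Zariski dense and mutually R-equivalent, and every element of $G(F)$ is a quotient of two of them.

Let $Z$ be a quadratic étale $k$-algebra, with conjugation $z\mapsto\bar z$. Let $B$ be an Azumaya $Z$-algebra of degree $n\ge2$, and let $\tau$ be an involution of $B$ inducing the conjugation on $Z$. One has $\mathrm{Nrd}(\tau b)=\overline{\mathrm{Nrd}(b)}$. Every absolutely almost simple, simply connected group of type $A_{n-1}$ is of the form
$$G=\mathrm{SU}(B,\tau)$$
([KMRT, Theorem 26.9]). If $Z=k\times k$, then $B=A\times A^{\mathrm{op}}$ and $G=\mathrm{SL}_1(A)$. In this case the index of $B$ means the index of $A$.

We write $S$ for the $k$-vector space of symmetric elements of $B$, viewed also as an affine space. It has dimension $n^2$. We write $H$ for the $k$-group
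$$H=\{\,b\in B^\times:\ \mathrm{Nrd}(b)=\overline{\mathrm{Nrd}(b)}\,\}.$$
Over an algebraic closure $\bar k$, we have $B=M_n\times M_n$ and $\tau(a,b)=({}^tb,{}^ta)$. The first projection identifies $S$ with $M_n$, and $H$ consists of the pairs of invertible matrices with equal determinants. Thus $H$ is smooth and connected, of dimension $2n^2-1$.

For a field $F\supset k$, let $\Sigma(F)\subset H(F)$ be the subgroup generated by the invertible elements of $S(F)$. If $Z\otimes F$ is a field, $H(F)/\Sigma(F)$ is the reduced unitary Whitehead group.

If $B\otimes F=A\times A^{\mathrm{op}}$, then $(a,b)\mapsto ab^{-1}$ identifies $H(F)/\Sigma(F)$ with $SK_1(A)$. This follows from the two identities
$$(a,b)=(ab^{-1},1)\,(b,b),\qquad (c,c)\,(d,d)\,(dc,dc)^{-1}=(cdc^{-1}d^{-1},1)$$
in $A\times A^{\mathrm{op}}$.

We shall use the following two theorems.

(a) *For every field $F\supset k$, the groups $G(F)/R$ and $H(F)/\Sigma(F)$ are isomorphic.* This is due to Voskresenskiĭ [V, §18] when $Z\otimes F$ is split, and to Chernousov and Merkurjev [CM] otherwise.

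(b) *If the index of $B$ is squarefree, then $H(F)=\Sigma(F)$ for every field $F\supset k$.* The index remains squarefree over $F$. The statement is then due to Wang [W] when $Z\otimes F$ is split, and to Yanchevskiĭ [Y] otherwise (see also [KMRT, §17]).

**§2 The direct factor question and the lifting of translations**

Let us first recall what happens for a torus $T$. A flasque resolution
$$1\to T''\to T'\to T\to1$$
has $T'$ quasi-trivial, hence rational, and the image of $T'(F)$ is the group of R-trivial points of $T(F)$ ([CTS1, §5]). If the generic point of $T$ is R-trivial, the map $T'\to T$ has a rational section, and $T\times T''\sim T'$.

One cannot simply apply this to the generic maximal torus of $\mathrm{SL}_1(A)$. For $A$ of prime degree at least 5, that torus is a direct factor ([CTS2, §9]) but is not stably rational ([LB]). Its complement is defined only over the function field of the variety of tori, whereas we need a complement defined over $k$.

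The argument for tori does not really require $T'$ to be a group. It is enough that translations of $T$ lift to $T'$.

Let $H$ be any smooth connected linear $k$-group, $E$ a $k$-rational variety, and $\pi:E\dashrightarrow H$ a rational map. For a field $F\supset k$, call $h\in H(F)$ *liftable* if there is a birational automorphism $\Phi$ of $E_F$ such that
$$\pi\circ\Phi=\pi\cdot h .$$
The liftable elements form a subgroup of $H(F)$.

**Proposition 2.1** *Suppose that the generic point of $H$, viewed in $H(k(H))$, is liftable. Then there is a $k$-variety $Y$ such that $H\times Y\sim E$. One may take for $Y$ an open subset of a fibre of $\pi$.*

*Proof* After shrinking $E$, we may assume that $\pi$ is a morphism. Define two morphisms $H\times E\to H$ by
$$p_1(h,e)=\pi(e)h,\qquad p_2(h,e)=\pi(e).$$
The hypothesis provides an isomorphism $\Psi:O_1\to O_2$ between dense open subsets of $H\times E$ such that $p_2\circ\Psi=p_1$.

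The map $(h,e)\mapsto(\pi(e)h,e)$ is an automorphism of $H\times E$, and it turns $p_1$ into the first projection. So $p_1(O_1)$ is a dense open subset of $H$, and each fibre of $p_1$ over a $k$-point is isomorphic to $E$. In particular $p_2$ is dominant, hence so is $\pi$. Since $E(k)$ is dense in $E$, it follows that $H(k)$ is dense in $H$.

Choose a $k$-point $y$ of $p_1(O_1)$. The scheme $O_1\cap p_1^{-1}(y)$ is isomorphic to a dense open subset of $E$. Through $\Psi$, it is also isomorphic to
$$O=O_2\cap\bigl(H\times\pi^{-1}(y)\bigr).$$
Let $Y$ be the image of $O$ in $\pi^{-1}(y)$. It is an open subscheme, and $O\to Y$ is faithfully flat. As $O$ is geometrically integral, so is $Y$. Finally, $O$ is a dense open subset of $H\times Y$. ∎

**§3 Comparison of the groups $G$ and $H$**

We return to the notation of §1. The next lemma is in substance known: it goes back to [CM] and to Merkurjev's computation of the reduced norms of unitary elements [M2]. We give a proof by formulas that hold in every characteristic.

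**Lemma 3.1** *One has $G\times\mathbf A^{2n^2}\sim H\times\mathbf A^{n^2}$.*

*Proof* Choose $c\in Z$ such that $c+\bar c=1$ and $c-\bar c$ is invertible. Let $U=\mathrm U(B,\tau)$. The Cayley map
$$s\mapsto(s+c)(s+\bar c)^{-1}$$
from $S$ to $U$ is birational, since over $\bar k$ it is an invertible Möbius transformation of $M_n$. Thus $U\sim\mathbf A^{n^2}$.

View $B^\times$ as a $k$-group. It is an open subset of $\mathbf A^{2n^2}$. Consider the smooth connected group
$$J=\bigl\{(u,b)\in U\times B^\times:\ \mathrm{Nrd}(u)=\mathrm{Nrd}(b)\big/\overline{\mathrm{Nrd}(b)}\bigr\}.$$
The projection $J\to U$ has kernel $H$, and the projection $J\to B^\times$ has kernel $G$. It suffices to show that both have rational sections.

For $u\in U$, put $b=c+\bar cu$. Then $u\,\tau(b)=b$, and $b=1$ when $u=1$. This gives a rational section of the first projection.

For general $b\in B^\times$, the equation
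$$x\,\tau(b)-b\,x=1$$
has a unique solution $x\in B$, and this solution is invertible. Indeed, these are open conditions on $b\in B$, and they hold for $b=c$. Applying $\tau$ shows that $-\tau(x)$ is also a solution, so $\tau(x)=-x$. Put
$$b'=b+x^{-1}=x\,\tau(b)\,x^{-1}.$$
Multiplying the equation by $x^{-1}$ on both sides gives $\tau(b)x^{-1}-x^{-1}b=x^{-2}$. Therefore
$$\tau(b')\,b'=(\tau(b)-x^{-1})(b+x^{-1})=\tau(b)\,b .$$
Hence $u=b\,b'^{-1}$ is unitary, and $\mathrm{Nrd}(u)=\mathrm{Nrd}(b)/\overline{\mathrm{Nrd}(b)}$. This gives a rational section of the second projection. ∎

**§4 Construction and study of a rational map from an affine space to $H$**

The construction uses the classical description of Padé approximants by Hankel matrices (see [BGM]), here with coefficients in $B$.

Let $t$ be a central variable fixed by $\tau$. Put
$$E=S^{2n}\simeq\mathbf A^{2n^3}.$$
To a point $e=(s_1,\dots,s_{2n})\in E(F)$ we attach the series
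$$\sigma_e=1+s_1t^{-1}+\dots+s_{2n}t^{-2n}$$
and the two matrices
$$M=(s_{i+j-1})_{1\le i,j\le n},\qquad M'=(s_{i+j})_{1\le i,j\le n}$$
in $M_n(B\otimes F)$. Let $E'\subset E$ be the open subset where $M$ is invertible. We shall see in Lemma 4.2 that it is not empty.

Let $P=p_0+p_1t+\dots+p_nt^n$ be a polynomial with coefficients in $B\otimes F$ and with $p_n=1$. The coefficients of $t^{-1},\dots,t^{-n}$ in $P\sigma_e$ vanish if and only if
$$\sum_{l=0}^n p_l\,s_{i+l}=0\qquad(1\le i\le n).\tag{1}$$
This system can be written $(p_0,\dots,p_{n-1})M=-(s_{n+1},\dots,s_{2n})$. So for $e\in E'(F)$ there is a unique pair $(P,Q)=(P_e,Q_e)$ of monic polynomials of degree $n$ such that
$$P\sigma_e=Q+O(t^{-n-1}).\tag{2}$$
Their coefficients are regular functions on $E'$. Comparing constant terms gives
$$Q(0)=p_0+\sum_{l=1}^np_l\,s_l.\tag{3}$$

Since $\sigma_e$ is symmetric, so is its inverse. Truncating $\sigma_e^{-1}$ after the term in $t^{-2n}$ therefore defines an automorphism $\iota$ of $E$, with $\iota^2=1$.

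**Lemma 4.1** *Let $e\in E'(F)$, and put $P=P_e$, $Q=Q_e$.*

*(i) The polynomial $\mathrm{Nrd}(P)$ lies in $F[t]$.*

*(ii) The rational function $P^{-1}Q$ is fixed by $\tau$, and it equals $\sigma_e+O(t^{-2n-1})$.*

*(iii) If $\iota(e)\in E'(F)$, then $P_{\iota(e)}=Q$ and $Q_{\iota(e)}=P$.*

*Proof* (i) Let $C\in M_n(B\otimes F)$ be the companion matrix of $P$, with last row $-(p_0,\dots,p_{n-1})$. By (1), we have $CM=M'$. Hence
$$\mathrm{Nrd}(P)=\mathrm{Nrd}(t-C)=\mathrm{Nrd}(tM-M')/\mathrm{Nrd}(M).$$
Both $M$ and $M'$ are fixed by the unitary involution $(m_{ij})\mapsto(\tau(m_{ji}))$. So the numerator and the denominator are fixed by conjugation.

(ii) By (2), each of $Q\,\tau(P)$ and $P\,\tau(Q)$ equals $P\sigma_e\tau(P)+O(t^{-1})$. They are polynomials, so they are equal. This says that $P^{-1}Q$ is symmetric. The second assertion follows on multiplying (2) on the left by $P^{-1}$.

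(iii) Multiplying (2) on the right by $\sigma_e^{-1}$ gives $Q\sigma_{\iota(e)}=P+O(t^{-n-1})$. Now use uniqueness. ∎

By (ii), we may extend the sequence $s_1,\dots,s_{2n}$ by writing
$$P^{-1}Q=1+\sum_{j\ge1}s_jt^{-j}.$$
All the $s_j$ are morphisms $E'\to S$. Since $P\cdot P^{-1}Q$ is a polynomial,
$$\sum_{l=0}^np_l\,s_{i+l}=0\qquad\text{for every } i\ge1.\tag{4}$$

**Lemma 4.2** *The open set $E'$ is not empty. At its generic point, $P(0)$ is invertible, and $s_1,\dots,s_{n^2}$ form a basis of $S$.*

*Proof* These are open conditions, so it suffices to produce one point over $\bar k$. Identify $S$ with $M_n$ by the first projection. Choose $n^2$ distinct nonzero elements $\theta_{ab}\in\bar k$, for $1\le a,b\le n$. Let $e$ consist of the first $2n$ of the matrices
$$s_j=(\theta_{ab}^{\,j-1})_{a,b},\qquad j\geq 1.$$

The first component of $M$ has the entry $\theta_{ab}^{\,i-1}\theta_{ab}^{\,j-1}$ in row $(i,a)$ and column $(j,b)$. It is the product $DD'$ of the square matrices of size $n^2$ given by
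$$D_{(i,a),(a',b')}=\delta_{aa'}\,\theta_{a'b'}^{\,i-1},\qquad D'_{(a',b'),(j,b)}=\delta_{bb'}\,\theta_{a'b'}^{\,j-1}.$$
Up to permutations of rows and columns, each of these is block diagonal with invertible Vandermonde blocks. The second component of $M$ is the transpose of the first. Thus $e\in E'$.

The series $1+\sum_{j\ge1}s_jt^{-j}$ is the expansion of the matrix
$$\Bigl(\delta_{ab}+\frac1{t-\theta_{ab}}\Big)_{a,b}.$$
This matrix becomes polynomial when multiplied on the left by $\mathrm{diag}_a\bigl(\prod_b(t-\theta_{ab})\bigr)$. By uniqueness in (1), that diagonal matrix is the first component of $P_e$. The extended sequence attached to $e$ is therefore the sequence $(s_j)_{j\geq1}$ above.

By Lemma 4.1(i), $\mathrm{Nrd}(P_e)=\prod_{a,b}(t-\theta_{ab})$, which does not vanish at $0$. Finally, the determinant of $s_1,\dots,s_{n^2}$ in the basis of matrix units is the Vandermonde determinant of the $\theta_{ab}$, which is nonzero. ∎

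Lemmas 4.1(i) and 4.2 give a rational map
$$\pi:E\dashrightarrow H,\qquad \pi(e)=P_e(0).$$

**§5 Translations by symmetric elements can be lifted**

In this section the index of $B$ is arbitrary.

Let $K=k(E)$, let $e\in E(K)$ be the generic point, and let $P$, $Q$ and $s_j$ be attached to it as in §4. By Lemma 4.1(iii), the automorphism $\iota^*$ of $K$ exchanges $P$ and $Q$. In particular $Q(0)$ is invertible. By Lemma 4.1(ii), the element
$$s=P(0)^{-1}Q(0)$$
lies in $S(K)$. It satisfies $\iota^*(s)=s^{-1}$.

Fix $k$-bases of $B$ and of $S$. Let $K_P$ and $K_Q$ be the subfields of $K$ generated over $k$ by the coordinates of the coefficients of $P$ and of $Q$ respectively.

**Lemma 5.1** *There are elements $y_1,\dots,y_r\in K$, with $r\geq0$, such that these elements and the $n^2$ coordinates of $s$ are algebraically independent over $K_P$ and generate $K$ over $K_P$.*

*Proof* Regard the coefficients $p_l$ as constants in $B\otimes K_P$. The equations
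$$\sum_{l=0}^np_l\,s'_{i+l}=0\qquad(1\le i\le n)$$
define a linear subspace $\Lambda$ of $E_{K_P}$, with general element $e'=(s'_1,\dots,s'_{2n})$.

By uniqueness in (1), the generic fibre of the morphism $e'\mapsto P_{e'}$, from $E'$ to the closure of its image, is $\Lambda\cap E'_{K_P}$. So $K$ is the function field of $\Lambda$ over $K_P$, and $e$ is the generic point of $\Lambda$.

Consider the $K_P$-linear map
$$\ell:\Lambda\to B\otimes K_P,\qquad \ell(e')=p_0^{-1}\sum_{l=1}^np_l\,s'_l .$$
By (3), we have $\ell(e)=s-1$. Since $e$ is generic in $\Lambda$, the map $\ell$ takes its values in $S\otimes K_P$.

We claim that $\ell$ maps onto $S\otimes K_P$. This may be checked after extending scalars to $K$. By (4), for each $j\ge1$ the shifted sequence
$$e_j=(s_{j+1},\dots,s_{j+2n})$$
belongs to $\Lambda(K)$. Taking $i=j$ in (4) gives $\ell(e_j)=-s_j$. By Lemma 4.2, the $s_j$ span $S\otimes K$. This proves the claim.

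The coordinates of $\ell$ are thus linearly independent linear forms on $\Lambda$. Complete them to a system of linear coordinates, and let $y_1,\dots,y_r$ be the values at $e$ of the added coordinates. ∎

**Proposition 5.2** *For every field $F\supset k$, every element of $\Sigma(F)$ is liftable with respect to $\pi:E\dashrightarrow H$.*

*Proof* Put $L=K_P(y_1,\dots,y_r)$. By Lemma 5.1, $K=L(s)$, and the coordinates of $s$ are algebraically independent over $L$.

Apply $\iota^*$, and note that $k(s^{-1})=k(s)$. We find that $K=\iota^*(L)(s)$, and that the coordinates of $s$ are algebraically independent over $\iota^*(L)$ as well. There is therefore a $k$-automorphism $\varphi$ of $K$ such that
$$\varphi|_L=\iota^*|_L,\qquad\varphi(s)=s .$$
It satisfies
$$\varphi(P(0))=Q(0)=P(0)\,s.\tag{5}$$

Since $L$ is a subfield of $K$, it is the function field of a geometrically integral $k$-variety $E_1$. We have $E\sim E_1\times S$, and under this identification $\pi$ factors through a rational map $\pi_1:E_1\dashrightarrow H$.

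The automorphism $\varphi$ defines a birational automorphism of $E_1\times S$ over $S$. Hence there is a dense open subset $S^0\subset S$, consisting of invertible elements, with the following property. For every $F$ and every $a\in S^0(F)$, this automorphism restricts on the fibre over $a$ to a birational automorphism $\Phi_a$ of $(E_1)_F$. By (5),
$$\pi_1\circ\Phi_a=\pi_1\cdot a .$$
The map $\Phi_a\times\mathrm{id}_S$ is then a birational automorphism of $E_F$, and it shows that $a$ is liftable.

Now let $b\in S(F)$ be any invertible element. The morphism $a\mapsto aba$ from $S_F$ to itself is dominant. Indeed, over an algebraic closure it is the map $a\mapsto(ab)^2b^{-1}$ on $M_n$, and squaring is dominant on $M_n$.

Since $F$ is infinite, we can choose $a\in S^0(F)$ such that $aba\in S^0(F)$. Then
$$b=a^{-1}(aba)\,a^{-1}$$
is liftable. Such elements $b$ generate $\Sigma(F)$. ∎

**§6 The direct factor question has a positive answer in type A**

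**Theorem 6.1** *Let $k$ be an infinite field, and let $G$ be a semisimple simply connected $k$-group all of whose geometric almost simple factors are of type A. The following conditions are equivalent.*

*(i) There is a $k$-variety $Y$ such that $G\times Y$ is $k$-rational.*

*(ii) The variety $G$ is retract rational over $k$.*

*(iii) One has $G(F)/R=1$ for every field $F\supset k$.*

*These conditions hold for $\mathrm{SL}_1(A)$ and for $\mathrm{SU}(B,\tau)$ whenever the algebra has squarefree index. If its degree is $n$, one can then take $\dim Y=2n^3+1$.*

*Proof* The implications (i) ⇒ (ii) ⇒ (iii) were recalled in §1.

Suppose first that $G=\mathrm{SU}(B,\tau)$; this includes the case of $\mathrm{SL}_1(A)$. Assume either (iii) or that the index of $B$ is squarefree. By (a) or (b) of §1 respectively, the generic point of $H$ belongs to $\Sigma(k(H))$. By Proposition 5.2, it is liftable.

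Proposition 2.1 now gives a variety $Y_0$ such that
$$H\times Y_0\sim\mathbf A^{2n^3},\qquad\dim Y_0=2n^3-2n^2+1 .$$
Put $Y=Y_0\times\mathbf A^{2n^2}$. Then $\dim Y=2n^3+1$, and Lemma 3.1 gives
$$G\times Y\sim H\times Y_0\times\mathbf A^{n^2}\sim\mathbf A^{2n^3+n^2}.$$

In general, write $G=\prod_iR_{k_i/k}(G_i)$, where each $k_i/k$ is finite separable and each $G_i$ is absolutely almost simple. Assume (iii), and let $F$ be a field containing $k_i$. Then $F$ is a factor of $F\otimes_kk_i$, so $(G_i)_F$ is a direct factor of the group $G_F$. Hence $G_i(F)/R=1$.

By the first case, there is a $k_i$-variety $Y_i$, which we may take affine, such that $G_i\times Y_i$ is $k_i$-rational. Weil restriction along a finite separable extension preserves rationality. So $Y=\prod_iR_{k_i/k}(Y_i)$ satisfies (i). ∎

The variety $Y_0$ is explicit: it is an open subset of the fibre $\{e\in E':P_e(0)=y\}$, for a general $y\in H(k)$. Since $H\times Y_0$ is rational, $G$ is stably rational if and only if $Y_0$ is. We do not know whether this holds for a division algebra of prime degree at least 5.
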